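\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Grow}{\mathrm{Grow}}

\begin{document}

\title[The number of regular polytopes for the symmetric groups]{The growth of the number of regular polytopes\\ for the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to isomorphism and duality, the number of abstract regular polytopes of rank $n-\kappa$ with automorphism group $S_n$ is known to take a constant value $c_\kappa$ for $n\geq 2\kappa+3$. The known values are $1,1,7,9,35,48,135$. We prove that $c_\kappa=(\kappa!)^{1/4}\exp(O(\kappa^{1-\delta}))$ for an absolute constant $\delta>0$. In particular $c_\kappa^{1/\kappa}\sim(\kappa/e)^{1/4}$, and the sequence grows faster than any exponential. Moreover the hypothesis of high rank can be removed: the same estimate holds uniformly in every rank $n-\kappa\geq 3$.
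\end{abstract}
\maketitle

\noindent \textbf{2020 Math Subj. Class:} 52B11, 20B30, 05A16.

\section{Introduction}

An abstract regular polytope is determined by its automorphism group together with a distinguished sequence of generating involutions. The sequences that arise are called string C-groups~\cite{MS}. We write $N(n,r)$ for the number of regular polytopes of rank $r$ with automorphism group $S_n$, up to isomorphism and duality.

A theorem of Whiston~\cite{W} gives $r\leq n-1$. Fernandes and Leemans~\cite{FL} showed that every rank from $3$ to $n-1$ occurs, and that $N(n,n-1)=N(n,n-2)=1$ for $n\geq7$. Fernandes, Leemans and Mixer~\cite{FLM} classified the next two ranks, finding $N(n,n-3)=7$ for $n\geq 9$ and $N(n,n-4)=9$ for $n\geq 11$. They conjectured that similar results hold in lower ranks. Cameron, Fernandes and Leemans~\cite{CFL} then proved that $N(n,n-\kappa)$ has a value $c_\kappa$ independent of $n$ as soon as $n\geq 2\kappa+3$, and that in this range no other transitive group of degree $n$ occurs. Their theorem reduces each $c_\kappa$ to a finite computation, with the results shown in Table~\ref{values}. It does not say how large $c_\kappa$ is in general.

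\begin{table}[h]
\begin{tabular}{||c|c|c|c|c|c|c|c||}
\hline
$\kappa$&1&2&3&4&5&6&7\\
\hline
$c_\kappa$&1&1&7&9&35&48&135\\
\hline
\end{tabular}
\medskip
\caption{The values of $c_\kappa$ obtained in \cite{FL,FLM,CFL}.}\label{values}
\end{table}

Here we determine these numbers up to a subexponential factor. We do so for all ranks at once, including those below $(n+3)/2$, where the theorem of \cite{CFL} does not apply.

\begin{theorem}\label{main}
There are absolute constants $\delta>0$, $C$ and $\kappa_0$ such that, for all $r\geq 3$ and all $n$ with $\kappa:=n-r\geq\kappa_0$,
\[
(\kappa!)^{1/4}\exp\big(\sqrt\kappa-C\log\kappa\big)\;\leq\; N(n,r)\;\leq\;(\kappa!)^{1/4}\exp\big(C\kappa^{1-\delta}\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item We have $\log c_\kappa=\frac14\kappa\log\kappa-\frac14\kappa+O(\kappa^{1-\delta})$.
\item The total number of abstract regular polytopes with automorphism group $S_n$ is $(n!)^{1/4}\exp(O(n^{1-\delta}))$, and so is the number in each fixed rank $r\geq3$.
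\end{enumerate}
\end{corollary}

The exponent $1/4$ is familiar from subgroup growth. By work of M\"uller~\cite{Mu}, the universal string Coxeter group of rank $3$, which is $C_2*(C_2\times C_2)$, has $(n!)^{1/4}\exp(O(\sqrt n))$ subgroups of index $n$. This gives our upper bound when $r=3$. A conjecture of Baik, Petri and Raimbault~\cite{BPR} on right-angled Coxeter groups predicts $n^{n/4+o(n)}$ subgroups of index $n$ in the universal string Coxeter group of any fixed rank $r\geq 3$. Their main theorem on that conjecture does not cover $r\geq5$. As they do, we separate small orbits from large ones. In our setting the rank may grow with $n$, and we have to show that each further generator effectively removes one point from the count.

Our lower bound attaches a path of transpositions to a group of rank $3$. Such paths occur in~\cite{FL,FLM,CFL}. Cunningham and Mixer~\cite{CM} study a general gluing operation and, as we do, use even permutations to control intersections. The point here is that one generator of the rank $3$ group can be chosen almost freely.

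Section~\ref{prelim} fixes notation and estimates numbers of involutions. In Section~\ref{orbits} we associate a \emph{skeleton} with each string C-group and show that few string C-groups share a skeleton. In Section~\ref{counting} we count skeletons, which gives the upper bound for $r\leq (n+3)/2$. Section~\ref{IP} contains the construction for the lower bound. In Section~\ref{high} we finish the proof, using \cite{CFL} for the upper bound in the remaining ranks.

\section{Preliminaries}\label{prelim}

\subsection{String C-groups}
A \emph{string group generated by involutions}, or \emph{sggi}, is a group $\Gamma$ with a generating sequence of involutions $\rho_0,\ldots,\rho_{r-1}$ such that $\rho_i$ and $\rho_j$ commute when $|i-j|>1$. It is a \emph{string C-group} if it has the \emph{intersection property}:
\[
\langle\rho_i\mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle
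\quad\text{for all }I,J\subseteq\{0,\ldots,r-1\}.
\]
In a string C-group, any $k$ of the generators generate a group of order at least $2^k$. We put $\Gamma_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$, which is trivial if $i>j$, and $\Gamma_{\leq j}=\Gamma_{[0,j]}$. The next criterion follows from \cite[Proposition 2E16]{MS} by induction on the rank.

\begin{lemma}\label{criterion}
An sggi is a string C-group if $\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}=\Gamma_{[i+1,j-1]}$ whenever $0\leq i<j\leq r-1$.
\end{lemma}

Permutations act on the right. The \emph{permutation representation graph} of an sggi has an $i$-edge $\{p,p\rho_i\}$ whenever $p\rho_i\neq p$. For $n\geq 7$, two string C-groups for $S_n$ are isomorphic exactly when their generating sequences are conjugate. Each isomorphism class therefore consists of $n!$ sequences.

\subsection{Involutions in wreath products}
Let $\iota(H)$ be the number of solutions of $h^2=1$ in a finite group $H$.

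\begin{lemma}\label{inv}
Let $Q$ be a finite group and $H=Q\wr S_b$.
\begin{enumerate}
\item $\iota(H)\leq |H|^{1/2}\exp\sqrt{b|Q|}$. In particular $\iota(S_b)\leq\sqrt{b!}\,e^{\sqrt b}$.
\item $\iota(H)\leq |H|^{1/2}|Q|^{b/2}e^{\sqrt b}$.
\item $\iota(C_2\wr S_b)\geq((2b)!)^{1/4}\exp(\sqrt{2b}-O(\log b))$ as $b\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sorting the solutions by their image in $S_b$ gives
\[
\iota(H)=\sum_{f+2k=b}\frac{b!}{f!\,2^kk!}\,|Q|^k\,\iota(Q)^f .
\]
We have $\sqrt{(2k)!}\leq 2^kk!\leq\sqrt{(2k+1)!}$. Hence the term indexed by $f$ is at most $|H|^{1/2}(b|Q|)^{f/2}/f!$, which gives (1). The formula also gives $\iota(H)\leq|Q|^b\iota(S_b)$, and (2) follows.

For (3), keep a single term with $f=\sqrt{2b}+O(1)$. Then $b!/(b-f)!$ is at least a constant times $b^f$, so the term is at least $b^{-O(1)}\sqrt{2^bb!}\,(2b)^{f/2}/f!$. Now use Stirling's formula and $2^bb!\geq\sqrt{(2b)!}$.
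\end{proof}

We shall also use the inequality
\begin{equation}\label{falling}
y!/(y-v)!\geq (y/e)^v\qquad(0\leq v\leq y).
\end{equation}
It holds because the $v$ largest factors of $y!$ have geometric mean at least $(y!)^{1/y}$.

\section{Orbits of parabolic subgroups}\label{orbits}

In this section and the next, $\Gamma=\langle\rho_0,\ldots,\rho_{r-1}\rangle$ is a string C-group for the symmetric group on $\Omega=\{1,\ldots,n\}$, and $r\leq(n+3)/2$. We set $\rho_i=1$ for all other integers $i$.

Let $0<\varepsilon\leq1/8$ be a constant, to be chosen in the proof of Proposition~\ref{profile}. Put
\[
K=n^{2\varepsilon},\qquad R=\frac nK\log n,\qquad \varphi(t)=\min(t,R).
\]
Thus $K\leq n^{1/4}$ and $R\geq n^{3/4}$. We assume that $n$ is large in terms of $\varepsilon$. Implied constants are absolute, and in particular independent of $\varepsilon$.

\subsection{Levels}
An \emph{$\ell$-orbit} is an orbit of $\Gamma_{\leq\ell}$ on $\Omega$. For $\ell<0$ it is a single point. An orbit is \emph{small} if it has at most $K$ points, and \emph{large} otherwise.

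If $k\geq\ell+2$ then $\rho_k$ centralizes $\Gamma_{\leq \ell}$, so it maps each $\ell$-orbit isomorphically onto an $\ell$-orbit. Let $\Lambda_\ell$ be the union of the large $\ell$-orbits. It follows that
\begin{equation}\label{invariant}
\Lambda_\ell\text{ is invariant under every $\rho_k$ with }k\neq\ell+1 .
\end{equation}

Consider the large $\ell$-orbits with $\ell\leq r-1$, regarding orbits with different indices $\ell$ as different. The \emph{children} of a large $\ell$-orbit are the large $(\ell-1)$-orbits it contains. It is \emph{branching} if it has at least two children, and \emph{stalled} if it is itself an $(\ell-1)$-orbit. A \emph{move} is a pair $(\ell,D)$, where $D$ is a large $(\ell-2)$-orbit with $D\rho_\ell\neq D$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item There are at most $n/K$ branching orbits.
\item There are at most $4n/K$ moves.
\item A stalled $\ell$-orbit exists for only $O(n/K)$ values of $\ell$.
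\end{enumerate}
\end{lemma}
\begin{proof}
(1) The large orbits form a rooted tree. Its leaves are pairwise disjoint sets, so there are at most $n/K$ of them. Hence there are at most $n/K$ branching orbits, and they have at most $2n/K$ children in all.

(2) If $(\ell,D)$ is a move, then $D$ and $D\rho_\ell$ are distinct large $(\ell-2)$-orbits in one $\ell$-orbit. So $D$ is either a child of a branching orbit, or the only child of such a child.

(3) Suppose that $\ell\leq r-2$, that no $(\ell+1)$-orbit is branching, and that $O$ is a stalled $\ell$-orbit. Then $O\rho_{\ell+1}$ is a large $(\ell-1)$-orbit in the same $(\ell+1)$-orbit as $O$. The $\ell$-orbit containing it is large, so it is $O$. Thus the stalled $\ell$-orbits are fixed by $\rho_0,\ldots,\rho_{\ell+1}$ and permuted by the other generators. By primitivity $O=\Omega$, so $\Gamma_{\leq\ell-1}$ is transitive. The group $\Gamma_{[\ell+1,r-1]}$ centralizes it and is therefore semiregular. This gives $2^{r-1-\ell}\leq n$, and the claim follows from (1).
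\end{proof}

\begin{definition}
The \emph{level} of a point is the largest $j$ for which its $j$-orbit is small. Let $Y_j=\Lambda_{j+1}\setminus\Lambda_j$ be the set of points of level $j$, and $y_j=|Y_j|$. The sequence $(y_j)$ is the \emph{profile} of $\Gamma$. We put
\[
x_j=\max(y_j-1,0),\qquad E=R+\sum_j\varphi(x_j).
\]
\end{definition}

\begin{lemma}\label{levels}
\begin{enumerate}
\item The levels that occur form an interval $[j_0,j_1]$, with $0\leq j_0\leq K$ and $r-O(n/K)\leq j_1-j_0+1\leq r$.
\item The generator $\rho_{j+2}$ preserves $Y_j\cup Y_{j+1}$. If both sets are nonempty, it does not preserve $Y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All levels lie between $0$ and $r-2$. If $Y_j$ is empty, then $\Lambda_j=\Lambda_{j+1}$ is $\Gamma$-invariant by \eqref{invariant}, so it is empty or equal to $\Omega$. Hence the levels form an interval.

Let $m_\ell$ be the largest size of an $\ell$-orbit. Suppose that $m_\ell=m_{\ell+1}$ with $0\leq\ell<j_0$. The $\ell$-orbits of size $m_\ell$ are then $(\ell+1)$-orbits, so all the generators permute them. As $2\leq m_\ell\leq K$, this contradicts primitivity. Therefore $2=m_0<\cdots<m_{j_0}\leq K$, and $j_0\leq K$.

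For $j_1+2\leq\ell\leq r-1$ all $(\ell-1)$-orbits are large, so every $\ell$-orbit is branching or stalled. By Lemma~\ref{tree}, $r-j_1=O(n/K)$. Since $K\leq n/K$, this proves (1).

(2) By \eqref{invariant}, $\rho_{j+2}$ preserves $\Lambda_j$ and $\Lambda_{j+2}$, and hence their difference $Y_j\cup Y_{j+1}$. If it also preserves $Y_j$, then $\Lambda_{j+1}$ is $\Gamma$-invariant, so $Y_j$ or $Y_{j+1}$ is empty.
\end{proof}

\subsection{Shadows and skeletons}

\begin{definition}
Let $U$ be a union of small $j$-orbits. The \emph{$j$-shadow} of $U$ is the structure on $U$ consisting of its partition into $(j-2)$-orbits, its partition into $(j-1)$-orbits, and the restriction of $\rho_j$.

The $(j-1)$-orbits in $U$ are the \emph{atoms} of the shadow, and the $j$-orbits are its \emph{components}. A point is \emph{deep} if it is moved by $\Gamma_{\leq j-2}$. An atom or component is \emph{plain} if it has no deep point.
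\end{definition}

Atoms, components and deep points can all be read off from the shadow.

\begin{lemma}\label{atoms}
A plain atom of a $j$-shadow is a single point or a pair of points interchanged by $\rho_{j-1}$. In any other atom, at least half of the points are deep.
\end{lemma}
\begin{proof}
If neither $p$ nor $p\rho_{j-1}$ is deep, then $\{p,p\rho_{j-1}\}$ is an atom. So in an atom that is not plain, $\rho_{j-1}$ maps each point that is not deep to a deep point.
\end{proof}

When no shadow is named, these terms refer, for a point of level $j$, to the $j$-shadow of $Y_j$. Let $u_j$ be the number of deep points in $Y_j$, and $u=\sum_ju_j$.

\begin{definition}
The \emph{skeleton} of $\Gamma$ consists of the following data for every $j$: the set $Y_j$, its $j$-shadow, and the restriction of $\rho_{j+2}$ to $Y_j\cup Y_{j+1}$.
\end{definition}

At a point of level $j$, the skeleton records only the three generators $\rho_j,\rho_{j+1},\rho_{j+2}$. We now show that there is little choice for the others.

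\begin{proposition}\label{recover}
At most $K^{6u}\exp(O(E))$ generating sequences have a given skeleton.
\end{proposition}
\begin{proof}
Fix the skeleton. Fix also the set $\mathcal M$ of pairs $(\ell,\min D)$ such that $(\ell,D)$ is a move. By Lemma~\ref{tree} there are $\exp(O(R))$ possibilities for $\mathcal M$.

We recover $\Gamma$ by a deterministic sequence of questions of the form ``what is $p\rho_k$?''. The \emph{cost} of a question is the number of answers compatible with the skeleton, with $\mathcal M$, and with the earlier answers. The number of possibilities for $\Gamma$ is at most the largest value of the product of the costs. Indeed, answering uniformly at random produces each $\Gamma$ with probability the reciprocal of its product.

\smallskip
\emph{The procedure.} We define a routine $\Grow(\ell,A)$. Its input is an $(\ell-1)$-orbit $A$ on which $\rho_0,\ldots,\rho_{\ell-1}$ have been found. Its output is the $\ell$-orbit containing $A$, with $\rho_0,\ldots,\rho_\ell$ found on it. For $\ell=-1$ it returns $A$.

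For $\ell\geq0$ it maintains a union $O$ of $(\ell-1)$-orbits on which $\rho_0,\ldots,\rho_{\ell-1}$ have been found, starting with $O=A$. As long as $\rho_\ell$ has not been found on all of $O$, take the least point $p\in O$ where it is missing. Let $D$ be the $(\ell-2)$-orbit of $p$, and ask for $p\rho_\ell$. We call this the \emph{main question at $(\ell,D)$}.
\begin{itemize}
\item If $p\rho_\ell\in O$, the commuting relations give $\rho_\ell$ on $D\cup D\rho_\ell$.
\item Otherwise $D'=D\rho_\ell$ is disjoint from $O$. We call $D'$ a \emph{copy with label $\ell$}. By some fixed rule, choose a spanning tree of the graph of $\Gamma_{\leq\ell-2}$ on $D$, adding edges in increasing order of label. Work outwards from $p$. For each tree edge $\{q,q\rho_k\}$, with $q'=q\rho_\ell$ already found, ask the \emph{auxiliary question} for $q'\rho_k$, which equals $(q\rho_k)\rho_\ell$. This gives $\rho_\ell$ on $D\cup D'$, and hence $\rho_0,\ldots,\rho_{\ell-2}$ on $D'$. Then add the output of $\Grow(\ell-1,D')$ to $O$.
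\end{itemize}
When $\rho_\ell$ has been found on all of $O$, the routine returns $O$.

Let $p_0=\min Y_{j_0}$ and $O_{-2}=O_{-1}=\{p_0\}$. Compute $O_\ell=\Grow(\ell,O_{\ell-1})$ for $\ell=0,\ldots,r-1$. As $O_{r-1}=\Omega$, this determines $\Gamma$.

By induction along the procedure, when $\Grow(\ell,A)$ starts, the only points of its $\ell$-orbit that have been met are those of $A$. It follows that the copies are pairwise disjoint, and that no pair $(\ell,D)$ receives two main questions. We also have the following property.
\begin{itemize}
\item[$(*)$] If there is a main question at $(\ell,D)$, then $D$ contains $p_0$, or lies in a copy with label $\ell+1$, or contains a copy with label $\ell-1$.
\end{itemize}
To see this, note that in the output of a call $\Grow(\ell-1,A')$, each $(\ell-2)$-orbit other than $A'$ contains a copy with label $\ell-1$. In $\Grow(\ell,A)$, the set $O$ consists of $A$ and of outputs of calls $\Grow(\ell-1,D')$, and there is no main question at $(\ell,D')$. Finally, $A$ is either a copy with label $\ell+1$ or the output of $\Grow(\ell-1,O_{\ell-2})$.

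\smallskip
\emph{The costs.} Consider a question for $p\rho_k$, where $p$ has level $j$.

Case (1): $j\leq k\leq j+2$, or $k<j$ and the atom of $p$ is plain. The skeleton gives the answer, so the cost is $1$.

Case (2): $k<j$ and the atom of $p$ is not plain. The answer lies in this atom, so the cost is at most $K$. By Lemma~\ref{atoms}, such atoms cover at most $2u$ points. Different auxiliary questions have different answers, so at most $2u$ of them are of this kind. For a main question at $(k,D)$, the set $D$ lies in the atom. By $(*)$, either $p_0\in D$ and $k<j_0\leq K$, or $D$ meets a copy with label $k\pm1$. There are thus at most $K+4u$ such main questions. The product of the costs in this case is at most $K^{6u+K}\leq K^{6u}e^R$.

Case (3): $k\geq j+3$. Now the $(k-2)$-orbit $D$ of $p$ is large. We first show that only $O(n/K)$ of these questions are of the three kinds below. Each costs at most $n$, so together they contribute $\exp(O(R))$.
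\begin{itemize}
\item \emph{Auxiliary questions.} A $k$-edge of one of our spanning trees joins two different $(k-1)$-orbits, and is the only $k$-edge of that tree between them. Hence $(k,D)$ is a move. As the copies are disjoint, different auxiliary questions give different moves.
\item \emph{Main questions where $(k,D)$ is a move or $D$ is branching.} These are counted by Lemma~\ref{tree}.
\item \emph{Main questions where $D$ is stalled.} By Lemma~\ref{tree}(3), only $O(n/K)$ of them have $p_0\in D$. A copy with label $k-1$ is a $(k-3)$-orbit, and so is $D$. By $(*)$, each remaining $D$ therefore lies in a copy with label $k\pm1$. A point belongs to at most two of these orbits, so there are at most $2n/K$ of them.
\end{itemize}

In every other question of Case (3), $\mathcal M$ tells us that $D\rho_k=D$. Moreover $D$ contains a small $(k-3)$-orbit, that is, $D$ meets $Y_{k-3}$. The restriction of $\rho_k$ lies in the centralizer of $\Gamma_{\leq k-2}$ in $\Sym(D)$, a group that is known when the question is asked. This group is semiregular and preserves $D\cap Y_{k-3}$. So the cost is at most $|D\cap Y_{k-3}|$.

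For fixed $k$ the sets $D$ are disjoint, and there are at most $n/K$ of them. Since $m\leq2^{m-1}$ for $m\geq 1$, the product of their costs is at most
\[
\min\big(2^{x_{k-3}},\,n^{n/K}\big)\leq\exp\varphi(x_{k-3}).
\]
Multiplying over $k$ completes the proof.
\end{proof}

\section{The number of skeletons}\label{counting}

In the next lemma we consider all shadows, arising from any $\Gamma$ and any $j$, up to isomorphism.

\begin{lemma}\label{shadows}
\begin{enumerate}
\item There are at most $K^{O(v)}\exp(O(\sqrt y))$ shadows with $y$ points, of which $v$ are deep.
\item The automorphism group $B$ of such a shadow satisfies
\[
\iota(B)\leq|B|^{1/2}K^{O(v)}\exp(O(\varphi(y))).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A plain component amounts to a path or cycle whose labels are alternately $j-1$ and $j$, a double edge being a cycle. There are at most three of each size $s$, and each has at most $s$ automorphisms.

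Consider a component with $d\geq1$ deep points, and let $V$ be the union of its atoms that are not plain. Then $|V|\leq\min(2d,K)$. From each point of $V$, apply $\rho_j,\rho_{j-1},\rho_j,\ldots$ until the walk returns to $V$ or the next generator fixes the current point. These walks cover the rest of the component. The component is determined by the two partitions of $V$, the lengths of the walks, and their points of return, if any. So there are $K^{O(d)}$ such components. An automorphism is determined by its action on $V$, so each has at most $K^{2d}$ automorphisms.

(1) The plain components are described by a partition, with parts of three colours, of an integer at most $y$. There are $\exp(O(\sqrt y))$ of these. The other components can be listed in at most $2^vK^{O(v)}$ ways.

(2) We have $B=\prod_\tau Q_\tau\wr S_{b_\tau}$, where there are $b_\tau$ components of type $\tau$, each of size $s_\tau$ and with automorphism group $Q_\tau$. Apply Lemma~\ref{inv}(1) to the plain types. There are at most $3K$ of them, so the sum of $\sqrt{b_\tau s_\tau}$ over these types is at most $\min(y,\sqrt{3Ky})\leq\varphi(y)$. Apply Lemma~\ref{inv}(2) to the other types, which contribute the factor $K^{O(v)}$.
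\end{proof}

Let $A_j$ be the automorphism group of the $j$-shadow of $Y_j$. Let $A'_j\geq A_j$ be the group of all permutations of $Y_j$ preserving its two partitions, and let $z_j$ be its number of one-point components. The exponent $1/4$ comes from the square root of the following estimate.

\begin{lemma}\label{index}
We have
\[
[A'_j:A_j]\leq\sqrt{(y_j-\lceil u_j/2\rceil)!}\;\frac{y_j^{z_j/2}}{z_j!}\,K^{u_j}e^{2\sqrt{y_j}}.
\]
\end{lemma}
\begin{proof}
We drop the subscript from $y_j$, $u_j$ and $z_j$. The index is the number of $A'_j$-conjugates of the restriction of $\rho_j$. Each conjugate has square $1$, permutes the $(j-2)$-orbits, and fixes at least $z$ points that are not deep. By Lemma~\ref{inv}(1), the number of possible actions on the points that are not deep is at most
\[
\binom{y-u}{z}\iota(S_{y-u-z})\leq\sqrt{(y-u)!}\;\frac{y^{z/2}}{z!}\,e^{\sqrt y}.
\]
The deep points form at most $\lfloor u/2\rfloor$ orbits of $\Gamma_{\leq j-2}$, each of size at most $K$. So there are at most $\sqrt{\lfloor u/2\rfloor!}\,e^{\sqrt y}K^u$ actions on them. Finally $(y-u)!\,\lfloor u/2\rfloor!\leq(y-\lceil u/2\rceil)!$.
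\end{proof}

Put $T=\lceil n^{1-\varepsilon}\rceil$ and $w_j=y_j+y_{j+1}$. A level $j\in[j_0,j_1]$ is \emph{heavy} if $w_j>T$, and \emph{light} otherwise. Let
\[
g_j=\begin{cases}w_j!/y_{j+1}!&\text{if $j$ is heavy},\\ T^{x_j}&\text{if $j$ is light}.\end{cases}
\]

\begin{proposition}\label{profile}
If $\varepsilon$ is small enough, the number of isomorphism classes of string C-groups with a given profile is at most
\[
\exp(O(E))\prod_{j=j_0}^{j_1}g_j^{1/4}.
\]
\end{proposition}
\begin{proof}
Let $J$ be the set of integers $j$ with $x_j+x_{j+1}>0$. For $j\in J$ we have $w_j\leq3(x_j+x_{j+1})$, so $\sum_{j\in J}\varphi(w_j)=O(E)$. We may therefore lose a factor $\exp(O(\varphi(w_j)))$ for each $j\in J$. We shall lose nothing for $j\notin J$.

Fix the isomorphism type of the $j$-shadow of $Y_j$ for each $j$. There are $n!/\prod_j|A_j|$ ways to place these shadows on $\Omega$. Fix a placement, and let $P_j$ be the number of possibilities for the restriction of $\rho_{j+2}$ to $Y_j\cup Y_{j+1}$.

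If $j\notin J$ then $y_j,y_{j+1}\leq1$. The groups $A_j$, $A'_j$ and $A'_{j+1}$ are trivial, and $P_j\leq1$ by Lemma~\ref{levels}(2).

Let $j\in J$. First choose the $j$-shadow of $Y_{j+1}$. On the plain atoms of the $(j+1)$-shadow it is already determined. The other atoms cover at most $2u_{j+1}$ points, so there are $K^{O(u_{j+1})}$ choices. Let $B$ be the automorphism group of the resulting $j$-shadow of $Y_j\cup Y_{j+1}$, which has at most $u_j+u_{j+1}$ deep points. The restriction of $\rho_{j+2}$ belongs to $B$.

The stabilizer of $Y_j$ in $B$ is contained in $A_j\times A'_{j+1}$. Suppose that the shadow has $s$ components of size at least two in $Y_j$, and $s'$ in $Y_{j+1}$. Each image of $Y_j$ under $B$ consists of $z_j$ one-point components and $s$ other components. Moreover
\[
\binom{s+s'}{s}^2\leq\binom{2s+2s'}{2s}\leq\binom{w_j}{y_j}.
\]
This bounds $|B|$, and Lemma~\ref{shadows}(2) gives
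\[
P_j\leq\left(|A_j|\,|A'_{j+1}|\,\frac{w_j^{z_j}}{z_j!}\right)^{1/2}\binom{w_j}{y_j}^{1/4}K^{O(u_j+u_{j+1})}\exp(O(\varphi(w_j))).
\]

Multiply these estimates, apply Proposition~\ref{recover}, and divide by $n!$. The number of isomorphism classes with the chosen types of shadows is at most
\[
\exp(O(E))\,K^{O(u)}\prod_{j\in J}\left([A'_j:A_j]\,\frac{w_j^{z_j}}{z_j!}\right)^{1/2}\binom{w_j}{y_j}^{1/4}.
\]
Insert Lemma~\ref{index}, noting that $w^{3z/2}/z!^2\leq\exp(2w^{3/4})$ and that $w_j^{3/4}\leq\varphi(w_j)$. Then sum over the types of shadows. There is one type when $y_j\leq1$, and otherwise we use Lemma~\ref{shadows}(1) for each possible value of $u_j$. The number we want is thus at most $\exp(O(E))\prod F_j^{1/4}$, the product being over $j\in J\cap[j_0,j_1]$, where
\[
F_j=\max_{d\in\{0,2,3,\ldots,y_j\}}K^{\lambda d}\,(y_j-\lceil d/2\rceil)!\,\binom{w_j}{y_j}
\]
and $\lambda$ is an absolute constant. Here $d=0$ if $y_j=1$.

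We now fix $\varepsilon$ so that $K^{2\lambda}\leq n^{1/4}$. As every $g_j\geq1$, it remains to show that $F_j\leq g_j\exp(O(\varphi(w_j)))$.

Suppose that $y_j\geq\sqrt n$. With $v=\lceil d/2\rceil$ we have $K^{\lambda d}\leq n^{v/4}\leq(y_j/e)^v$, so \eqref{falling} gives $F_j\leq w_j!/y_{j+1}!$. If $j$ is heavy, this is $g_j$. If $j$ is light, it is at most $T^{y_j}=Tg_j$, and $T\leq\exp\varphi(w_j)$.

Suppose that $y_j<\sqrt n$. Then $\binom{w_j}{y_j}\leq\min(2^{w_j},n^{\sqrt n})\leq\exp\varphi(w_j)$. Since $d\leq2x_j$, we also have
\[
K^{\lambda d}\,y_j!\leq n^{x_j/4}y_j^{x_j}\leq T^{x_j}.
\]
If $j$ is light, the last expression is $g_j$. If $j$ is heavy, it is at most $n^{\sqrt n}\leq\exp\varphi(w_j)$, because $w_j>T$.
\end{proof}

\begin{proposition}\label{upper}
Let $3\leq r\leq(n+3)/2$ and $\kappa=n-r$. For $n$ large,
\[
N(n,r)\leq(\kappa!)^{1/4}\exp(O(n^{1-\varepsilon/4})).
\]
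\end{proposition}
\begin{proof}
Fix a profile and let $H$ be its set of heavy levels. As $\sum_j w_j=2n$, we have $|H|\leq2n^\varepsilon$. Let $X_H$ and $X_L$ be the sums of the $x_j$ over the heavy and the light levels respectively.

For $j\in H$, let $s_j$ be the sum of the $y_i$ over heavy $i>j$. If $j+1$ is heavy then $y_{j+1}\leq s_j$, and otherwise $y_{j+1}\leq T$. Hence
\[
g_j=(y_{j+1}+1)\cdots(y_{j+1}+y_j)\leq\frac{(T+s_j+y_j)!}{(T+s_j)!}.
\]
The product of these bounds telescopes, and we obtain
\[
\prod_{j\in H}g_j\leq(T+X_H+|H|)!\leq X_H!\,(2n)^{T+|H|}.
\]
By Lemma~\ref{levels}(1), the number $X=X_H+X_L=n-(j_1-j_0+1)$ satisfies $\kappa\leq X\leq\kappa+O(n/K)$. So \eqref{falling} gives
\[
X_H!\leq X!\,(e/X)^{X_L}\leq\kappa!\,(e/\kappa)^{X_L}\exp(O(R)).
\]
Also $E\leq(|H|+1)R+X_L$ and $\kappa\geq n/3$. By Proposition~\ref{profile}, the number of classes with this profile is at most
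\[
(\kappa!)^{1/4}\exp(O(n^{1-\varepsilon}\log n))\,\theta^{X_L},
\qquad\text{where }\theta=O\big((T/\kappa)^{1/4}\big)=O(n^{-\varepsilon/4})
\]
does not depend on the profile.

There are $\exp(O(n^\varepsilon\log n))$ choices for $j_0$, $j_1$, $H$ and $(y_j)_{j\in H}$. For each of them, the sum of $\theta^{X_L}$ over the values of $x_j$ at the light levels is at most $(1-\theta)^{-n}=\exp(O(n^{1-\varepsilon/4}))$.
\end{proof}

\section{The Intersection Property}\label{IP}

We now construct many string C-groups. Let $r\geq3$ be arbitrary, $\kappa\geq100$ and $n=r+\kappa$. Choose $f\in\{0,\ldots,11\}$ such that $m=\kappa-5f\equiv7\pmod{12}$.

On a set $\Delta$ of $\kappa$ points, take involutions $\alpha$ and $\beta$ whose graph consists of one alternating path with $m$ vertices and $f$ alternating paths with five vertices. Each of $\alpha$ and $\beta$ is a product of $(m-1)/2+2f$ transpositions, so both are odd. The order $d$ of $\alpha\beta$ divides $5m$, so it is prime to $6$. Let $q$ be the end of the long path that is fixed by $\beta$.

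\begin{definition}
A permutation $\gamma$ of $\Delta$ is \emph{admissible} if
\begin{enumerate}
\item $\gamma^2=1$, $\gamma\beta=\beta\gamma$ and $q\gamma=q$;
\item $\langle\alpha,\beta,\gamma\rangle$ is transitive on $\Delta$;
\item $\gamma$ is even when $r=3$ and odd when $r\geq4$.
\end{enumerate}
\end{definition}

Add $r$ new points $t_0,\ldots,t_{r-1}$. For admissible $\gamma$, let $\Gamma(\gamma)$ be generated by
\[
\rho_0=(q\ t_0)\gamma,\quad\rho_1=(t_0\ t_1)\alpha,\quad\rho_2=(t_1\ t_2)\beta,\quad\rho_i=(t_{i-1}\ t_i)\ \ (3\leq i\leq r-1).
\]
This is an sggi of degree $n$. Leaving out the short paths and the $0$-edges of $\gamma$, its graph is as follows.
\[
\xymatrix@C=1.6pc{
*+[o][F]{}\ar@{.}[r]&*+[o][F]{}\ar@{-}[r]^1&*+[o][F]{}\ar@{-}[r]^2&*+[o][F]{}\ar@{-}[r]^1&q\ar@{-}[r]^0&t_0\ar@{-}[r]^1&t_1\ar@{-}[r]^2&t_2\ar@{-}[r]^3&t_3\ar@{.}[r]&t_{r-1}}
\]

\begin{lemma}\label{parabolics}
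Let $\Gamma=\Gamma(\gamma)$ and $\Delta^+=\Delta\cup\{t_0,t_1,t_2\}$.
\begin{enumerate}
\item $\Gamma_{[1,2]}$ is dihedral of order $6d$, and consists of all the even permutations in $\Sym\{t_0,t_1,t_2\}\times\langle\alpha,\beta\rangle$.
\item $\Gamma_{[0,2]}$ is $\Sym(\Delta^+)$ if $r=3$, and $\Alt(\Delta^+)$ if $r\geq4$. In both cases $\Gamma=S_n$.
\item If $1\leq i\leq j\leq r-1$ and $j\geq3$, then $\Gamma_{[i,j]}=\Sym\{t_{i-1},\ldots,t_j\}\times M_i$, where $M_1=\langle\alpha,\beta\rangle$, $M_2=\langle\beta\rangle$ and $M_i=1$ for $i\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The permutations $\rho_1$ and $\rho_2$ are even, and their product has order $3d$. The direct product has order $12d$ and contains odd permutations.

(2) The group $\Gamma_{[0,2]}$ is transitive on $\Delta^+$. It contains $(\rho_1\rho_2)^d$, which is a $3$-cycle on $\{t_0,t_1,t_2\}$. The orbits of the normal closure of this $3$-cycle form a block system. Each of $\rho_0,\rho_1,\rho_2$ fixes one of $t_0,t_1,t_2$, so the block containing these three points is $\Delta^+$. A transitive group generated by $3$-cycles is alternating, and hence $\Gamma_{[0,2]}\geq\Alt(\Delta^+)$. The parity of $\rho_0$ gives the first statement. Adjoining the transpositions $\rho_3,\ldots,\rho_{r-1}$ gives the second.

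(3) The group $\Gamma_{[i,j]}$ induces the symmetric group on $\{t_{i-1},\ldots,t_j\}$ and contains the transposition $\rho_j$. So it contains every transposition of this set. It induces $M_i$ on $\Delta$.
\end{proof}

\begin{proposition}\label{Cgroup}
For every admissible $\gamma$, the sggi $\Gamma(\gamma)$ is a string C-group.
\end{proposition}
\begin{proof}
We use Lemma~\ref{criterion}. The generators are distinct, so we may assume $j\geq i+2$. Put $I=\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}$. We must show that $I\leq\Gamma_{[i+1,j-1]}$.

Case (1): $j\geq4$. The group $I$ fixes $t_j$. By Lemma~\ref{parabolics}(3), the stabilizer of $t_j$ in $\Gamma_{[i+1,j]}$ is $\Gamma_{[i+1,j-1]}$.

Case (2): $j=3$. Here $r\geq4$, so $I$ consists of even permutations fixing $t_3$. If $i=0$, it lies in the even part of $\Sym\{t_0,t_1,t_2\}\times\langle\alpha,\beta\rangle$, which is $\Gamma_{[1,2]}$. If $i=1$, it lies in the even part of $\Sym\{t_1,t_2\}\times\langle\beta\rangle$, which is $\langle\rho_2\rangle$ because $\beta$ is odd.

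Case (3): $j=2$ and $i=0$. We use a standard argument for rank $3$ (compare \cite{CO}). As $\rho_1\in I\leq\Gamma_{[1,2]}$, we have $I=Z\langle\rho_1\rangle$ with $Z=I\cap\langle\rho_1\rho_2\rangle$. The cyclic group $Z$ has odd order, so it is normal in both dihedral groups $\Gamma_{[0,1]}$ and $\Gamma_{[1,2]}$. It is then normal in $\Gamma_{[0,2]}$, and Lemma~\ref{parabolics}(2) gives $Z=1$.
\end{proof}

\begin{proposition}\label{lower}
For $r\geq3$ and $\kappa\geq100$,
\[
N(r+\kappa,r)\geq(\kappa!)^{1/4}\exp(\sqrt\kappa-O(\log\kappa)).
\]
\end{proposition}
\begin{proof}
Choose a $\beta$-edge in each short path, and $f+1$ different $\beta$-edges in the long path. Let $\gamma$ interchange the chosen edges of the short paths with $f$ of the chosen edges of the long path, in some fixed way. This ensures transitivity. Let $\gamma$ fix every fixed point of $\beta$.

There are $b=(m-3)/2$ edges of $\beta$ that were not chosen. On these, let $\gamma$ act as an arbitrary element of square $1$ in $C_2\wr S_b$. Finally, let $\gamma$ fix or interchange the ends of the last chosen edge, as the parity condition requires. We obtain $\iota(C_2\wr S_b)$ admissible permutations.

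An isomorphism $\Gamma(\gamma)\to\Gamma(\gamma')$ is induced by a permutation centralizing $\Gamma_{[1,r-1]}$. Such a permutation preserves the support of the $3$-cycle $(\rho_1\rho_2)^d$, and hence the orbit $\{t_0,\ldots,t_{r-1}\}$. It is trivial there, since the induced group is $S_r$. An alternating path with an odd number of vertices has no nontrivial label-preserving automorphism, so there are at most $f!$ such permutations. Allowing for duality,
\[
N(r+\kappa,r)\geq\frac{\iota(C_2\wr S_b)}{2\cdot11!}.
\]
Since $\kappa-58\leq2b\leq\kappa$, Lemma~\ref{inv}(3) finishes the proof.
\end{proof}

\section{String C-groups of high rank}\label{high}

It remains to prove the upper bound when $r>(n+3)/2$. For this we need the theorem of Cameron, Fernandes and Leemans.

\begin{theorem}\cite[Theorem 1.1]{CFL}\label{stable}
For each $\kappa\geq1$ there is an integer $c_\kappa$ such that $N(n,n-\kappa)=c_\kappa$ for all $n\geq2\kappa+3$.
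\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Proposition~\ref{lower}. If $r\leq\kappa+3$, then $r\leq(n+3)/2$ and $n\leq2\kappa+3$, so Proposition~\ref{upper} gives the upper bound with $\delta=\varepsilon/4$. If $r>\kappa+3$, then $N(n,r)=N(2\kappa+3,\kappa+3)$ by Theorem~\ref{stable}, and the previous case applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Theorem~\ref{main} and Stirling's formula, as does the statement on fixed rank in (2). For the total number, sum over the fewer than $n$ ranks. The terms with $\kappa<\kappa_0$ are bounded by Theorem~\ref{stable}, and distinguishing a polytope from its dual changes the count by a factor of at most $2$.
\end{proof}

Theorem~\ref{main} does not give an asymptotic equivalent for $c_\kappa$, and the value of $\delta$ supplied by the proof is small. When $r=3$, the bound from~\cite{Mu} shows that the term $\sqrt\kappa$ in our lower bound has the correct order. We do not know whether $\log N(n,r)-\frac14\log\kappa!$ is $O(\sqrt\kappa)$ in all ranks.

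\end{document}
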